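\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cp}{\mathbf{CP}^2}
\newcommand{\cpbar}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SW}{\mathbf{SW}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Commuting exotic diffeomorphisms of 4--manifolds}
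\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruberman showed that the Torelli group of $\#_{2n}\cp\#_{10n+1}\cpbar$, $n\ge2$, has an infinitely generated abelian quotient. We prove that each of these groups retracts onto free abelian subgroups of every finite rank. Its homology therefore has infinite rank in every positive degree. The commuting diffeomorphisms come from twists along parallel $3$--tori, and their Seiberg--Witten invariants are given by logarithmic derivatives of Alexander polynomials.
\end{abstract}

\maketitle

\section{Introduction}

For a closed, oriented, simply-connected smooth $4$--manifold $Z$, write $\Mod(Z)=\pi_0(\diff^+(Z))$. The Torelli group $\II(Z)\subset\Mod(Z)$ consists of the classes which act trivially on homology. Ruberman~\cite{rub:poly} proved that for
$$
Z_n=\#_{2n}\cp\,\#_{10n+1}\cpbar\qquad(n\ge2)
$$
the group $\II(Z_n)$ has an abelian quotient of infinite rank. In this paper we show that abelian quotients of arbitrarily large rank can be lifted back to the group. This determines the rank of its homology in all degrees, the first degree being Ruberman's theorem.

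\begin{ther}\label{retract}
Fix $n\ge2$. For every $k\ge1$ there are homomorphisms
$$
\Z^k\longrightarrow\II(Z_n)\longrightarrow\Z^k
$$
whose composition is the identity. For every $j\ge1$, the group $H_j(\II(Z_n);\Z)$ has a free abelian summand of infinite rank.
\end{ther}

The point is that the manifold does not depend on $k$ or $j$. In particular $\Mod(Z_n)$ has infinite rational cohomological dimension, and admits no homomorphism with finite kernel to any $\mathrm{GL}_N(\Z)$. By comparison, the topological mapping class group of $Z_n$ is arithmetic~\cite{quinn}. Up to finite index and finite kernel, so is the smooth mapping class group of a closed simply-connected manifold of dimension at least $6$~\cite{sullivan}. Many of our homology classes survive in the full mapping class group.

\begin{ther}\label{full}
For $n\ge2$ and every even $j\ge4$, the space $H_j(\Mod(Z_n);\Q)$ is infinite dimensional.
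\end{ther}

Both theorems will be proved for $V\#\sss$, where $V$ is any manifold satisfying the conditions of Definition~\ref{admissible}. The manifold $Z_n$ corresponds to the blown-up elliptic surface $V=E(n)\#\cpbar$.

Ruberman's theorem has been extended in several directions; see the survey~\cite{konno:survey}. Baraglia~\cite{bar:mcg} and Konno~\cite{konno} found examples where $\Mod(Z)$ itself is not finitely generated. Infinitely generated Torelli groups are known with $b^+=2$ by work of Baraglia and Tomlin~\cite{bt}, and with odd $b^+$ by work of Baraglia~\cite{bar:odd}. Krushkal, Mukherjee, Powell and Warren~\cite{kmpw} found subgroups with abelianization $\Z^k$ supported in contractible manifolds. These results concern abelian quotients, and do not say whether the diffeomorphisms commute. The higher-degree theorems of Auckly and Ruberman~\cite{ar} and Konno~\cite{konno} concern the topological group $\diff$ and its classifying space, rather than the discrete group of components.

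Our diffeomorphisms are not built from reflections, as Ruberman's are. We present $Z_n$ as surgery on a circle in a manifold $Y$ with fundamental group $\Z$. The circle crosses a row of parallel non-separating $3$--tori, with a knot surgery between each one and the next. Carrying one knot surgery once around its $3$--torus is a diffeomorphism of $Y$, and these diffeomorphisms have disjoint supports. Surgery on the circle makes the manifold independent of the knots, so their number is unrestricted, while the diffeomorphisms still remember them. The use of surgery on an essential circle in $1$--parameter gauge theory is due to Qiu~\cite{qiu}. The new ingredients are the calculation in Theorem~\ref{twist} and the commutation in Lemma~\ref{commute}.

We do not prove that $\II(Z_n)$ contains a single free abelian subgroup of infinite rank. The subgroups of Theorem~\ref{retract} are not constructed as an increasing sequence, for a reason explained at the end of the paper.

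\section{Invariants of diffeomorphisms}

We use Seiberg--Witten theory in place of the Donaldson theory of~\cite{rub:poly}. All closed $4$--manifolds $X$ whose invariants we consider are oriented and homology-oriented, with $H_1(X)$ torsion-free and $b^+(X)\ge3$. A spin$^c$ structure is then determined by the class $c\in H_2(X)$ dual to its first Chern class, and its moduli space has formal dimension
$$
d(c)=\tfrac14\bigl(c^2-2\chi(X)-3\sign(X)\bigr).
$$
A \emph{parameter} is a metric together with a self-dual perturbation. The ordinary invariants are collected in the element
$$
\SW_X=\sum_{d(c)=0}\mathrm{SW}_X(c)\,e^c
$$
of the group ring $\Z[H_2(X)]$.

Let $Z$ be simply connected, and let $\A$ be the free abelian group on the symbols $e^c$ with $d(c)=-1$. The group $\Mod(Z)$ acts on $\A$ by $f\cdot e^c=w(f)e^{f_*c}$, where $w(f)=\pm1$ records the effect of $f$ on the homology orientation. Fix a generic parameter $\pi$, so that all the moduli spaces with $d(c)=-1$ are empty. Counting solutions with signs along a generic path from $\pi$ to $f_*\pi$ gives integers $S(f,c)$, almost all zero. Put
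$$
\bS(f)=\sum_{d(c)=-1}S(f,c)\,e^c\in\A.
$$
We need the following properties, for which see~\cite{rub:isotopy,rub:psc,bar:mcg}.
\begin{enumerate}
\item $\bS(f)$ depends only on the isotopy class of $f$, and $\bS(fg)=\bS(f)+f\cdot\bS(g)$.
\item The restriction $\bS\colon\II(Z)\to\A$ is a homomorphism, independent of $\pi$.
\item For $f\in\II(Z)$ we have $S(f,-c)=\pm S(f,c)$, with a sign depending only on $Z$.
\end{enumerate}

\subsection{A holonomy invariant}\label{holsec}
Now let $Y$ be a closed $4$--manifold whose fundamental group is infinite cyclic, generated by an oriented embedded circle $C$. Let $f$ be a diffeomorphism of $Y$ which acts trivially on homology and fixes $C$ pointwise, and suppose that $d(c)=0$. The solutions along a generic path from a generic parameter $\pi$ to $f_*\pi$ form a compact oriented $1$--manifold. Its two ends are identified by $f$, and we obtain a closed oriented $1$--manifold $\mathcal M(f,c)$. This is the parametrized moduli space of the mapping torus $E\to S^1$ of $f$.

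\begin{defn}
Let $H(f,c)$ be the degree of the map $\mathcal M(f,c)\to U(1)$ which sends a solution to the holonomy around $C$ of its connection on the determinant line bundle. Put $\bH(f)=\sum_{d(c)=0}H(f,c)\,e^c$.
\end{defn}

Since $b^+\ge3$, a generic $2$--parameter family contains no reducibles. Different choices therefore give bordant maps to $U(1)$, and $\bH(f)$ depends only on the isotopy class of $f$ relative to $C$. The degree is the integral of the angular form of $U(1)$, which is additive when paths are concatenated. Hence $\bH(fg)=\bH(f)+\bH(g)$.

The invariant will be computed as follows. Suppose that a component of $\mathcal M(f,c)$ projects diffeomorphically to $S^1$. Its connections then form a fiberwise connection on a line bundle $\mathcal L\to E$. Orient the component by the projection. Up to a universal sign, the degree of the holonomy along it is
\begin{equation}\label{degree}
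\langle c_1(\mathcal L),[\mathcal C]\rangle,
\end{equation}
where $\mathcal C=C\times S^1\subset E$ is the torus swept out by $C$.

\section{Two gluing theorems of $1$--parameter gauge theory}

We keep the notation of Section~\ref{holsec}. Choose a framed neighborhood $S^1\times D^3$ of $C$, and let $Z$ be the simply-connected manifold obtained by replacing it with $D^2\times S^2$. Because $C$ generates $H_1(Y)$, restriction identifies both $H^2(Y)$ and $H^2(Z)$ with $H^2(Y-C)$. This identifies the intersection forms and the spin$^c$ structures of $Y$ and $Z$, and lowers $d(c)$ by one.

The first theorem is a form of Qiu's surgery formula for families~\cite{qiu}; the formula for a single manifold appears in~\cite{os}. We include the argument in order to fix the normalization.

\begin{theorem}\label{surgery}
Suppose that $f$ acts trivially on the homology of $Y$ and is the identity on $S^1\times D^3$. Let $\hat f\in\II(Z)$ be its extension by the identity on $D^2\times S^2$. Then $2\,\bS(\hat f)=\pm\bH(f)$, with a sign independent of $f$.
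\end{theorem}

\begin{proof}
Give $S^1\times S^2$ a product metric, and give the two fillings metrics of positive scalar curvature with cylindrical ends. We use paths of parameters which vary only in a compact part of the exterior $Y^\circ$ of $C$, with perturbations supported there.

The solutions on $S^1\times S^2$ are the flat connections. They form a Morse--Bott circle $J$, and the holonomy of the determinant line is a map $J\to U(1)$ of degree $2$. The Chern--Simons--Dirac functional is real-valued and constant on $J$, so no energy is lost along the neck. Thus the finite-energy solutions on $Y^\circ$ along a generic path, with the ends identified by $f$, form a closed oriented $1$--manifold $\mathcal N$ of irreducibles. Taking limits defines a map $h\colon\mathcal N\to J$.

On either filling the finite-energy solutions are the flat connections with zero spinor. They are unobstructed, because the scalar curvature is positive and $b^+=0$. For $S^1\times D^3$ they form a circle mapping diffeomorphically to $J$. For $D^2\times S^2$ they form a single point, whose image $j_0\in J$ may be assumed to be a regular value of $h$.

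By the gluing theorem for such necks~\cite[Chapter 4]{nicolaescu}, applied along the path, the moduli space for a long neck is the fiber product over $J$. There is no further gluing parameter: constant gauge transformations are absorbed by the stabilizer of the flat connection, and $H^1(Y^\circ)\to H^1(S^1\times S^2)$ is onto. For $Y$ we obtain $\mathcal N$, with holonomy around $C$ close to that of the limit, so $H(f,c)=2\deg h$. For $Z$ we obtain $h^{-1}(j_0)$, so $S(\hat f,c)=\pm\deg h$. The excision isomorphism which compares the orientations is complex linear on the Dirac operators. The sign therefore depends only on the homology orientations.
\end{proof}

The second theorem concerns the knot surgery of Fintushel and Stern~\cite{fs}. Use coordinates $(s,m,x)$ on $T^3=\R^3/\Z^3$, and $y$ on an interval. Let $T\subset T^3\times[0,1]$ be the torus $x=y=\frac12$. Given a knot $K$ with exterior $E_K$, form $P_K$ by replacing a small neighborhood of $T$ with $S^1\times E_K$. The first factor is glued to the $s$--circle, the meridian of $K$ to the $m$--circle, and the longitude to the meridian of $T$. Collapsing $E_K$ to a solid torus gives a homology equivalence $P_K\to T^3\times[0,1]$. We write $\Delta_K$ for the symmetrized Alexander polynomial, and $t=e^{2T}$.

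\begin{defn}
Choose a smooth function $\rho(y)$ which vanishes near $0$ and $1$ and equals $1$ on $[\frac14,\frac34]$. The \emph{twist} of $P_K$ is the diffeomorphism $g$ which is the identity on $S^1\times E_K$, and is given elsewhere by
$$
g(s,m,x,y)=(s,m,x+\rho(y),y).
$$
\end{defn}

Suppose that $P=P_K$ is embedded in $Y$. Extend $g$ by the identity, and let $Y'$ be the result of replacing $P$ with $T^3\times[0,1]$. The collapse identifies $H_*(Y)$ with $H_*(Y')$. It intertwines $g$ with the diffeomorphism of $Y'$ given by the same formula, and scaling $\rho$ to zero is an isotopy from that diffeomorphism to the identity. So $g$ acts trivially on homology.

\begin{theorem}\label{twist}
Assume that $T$ is non-zero in $H_2(Y)$, and that $C$ meets each component of $\partial P$ algebraically once. Let $f$ be obtained from $g$ by an ambient isotopy which returns $g(C)$ pointwise to $C$. Assume that the track of the circle under this isotopy is homologous, relative to its boundary, to a chain in $P$. Then
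$$
\SW_Y=\pm\Delta_K(t)\,\SW_{Y'}\qquad\text{and}\qquad
\bH(f)=\pm2\,t\Delta_K'(t)\,\SW_{Y'}.
$$
\end{theorem}

Before the proof we recall the analysis on necks $\R\times T^3$. Choose a non-zero constant $2$--form $\omega_0$ on $T^3$ which is the restriction, to both components of $\partial P$, of a closed form $\omega$ on $Y$. This is possible because $T\ne0$. Choose a flat metric on $T^3$ for which the plane orthogonal to $\ker\omega_0$ is not tangent to a subtorus, and scale $\omega$ so that $\omega_0$ is small. We perturb the equations by $\omega^+$, together with a generic term supported away from the necks. The following facts are taken from Taubes~\cite{taubes}; see also~\cite{km} for compactness and gluing at a non-degenerate irreducible solution.
\begin{itemize}
\item On $T^3$ there are no solutions in the spin$^c$ structures with $c_1\ne0$. In the remaining one there is a unique solution $\mathfrak a$ up to gauge. It consists of the product connection and a non-zero constant spinor, and is non-degenerate.
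\item Let $X$ have cylindrical ends of this kind, with $\omega_0$ extended as a closed form. A finite-energy solution converges exponentially to $\mathfrak a$ on each end. This trivializes its determinant line there, and gives a relative Chern class $z\in H^2(X,\partial X)\cong H_2(X)$. The solutions in the class $z$ form a manifold of dimension $d(z)$. Sequences of bounded energy have subsequences which converge, up to breaking off solutions on $\R\times T^3$. The same is true when necks in a closed manifold are stretched.
\item Isolated regular solutions on the pieces glue uniquely along long necks. Up to an overall sign, the sign of the glued solution is the product of the signs of its parts.
\end{itemize}
Our choice of metric rules out the breaking. This too is part of Taubes' analysis, and the reason is short.

\begin{lemma}\label{cylinder}
Every finite-energy solution on $\R\times T^3$ is gauge equivalent to the constant solution $\mathfrak a$.
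\end{lemma}

\begin{proof}
The cylinder is flat K\"ahler, with K\"ahler form a multiple of $\omega_0^+$. Write the spinor as $(\phi,\psi)\in\Omega^{0,0}\oplus\Omega^{0,2}$, with coefficients in a line bundle. Choose the sign of the K\"ahler form so that $\psi$ decays at both ends, while $|\phi|$ tends to a positive constant. The equations imply $\bar\partial_A\bar\partial_A^*\psi+a|\phi|^2\psi=0$ with $a>0$. Pairing with $\psi$ and integrating gives $\bar\partial_A^*\psi=0$ and $\bar\phi\psi=0$. Hence the line bundle and its section $\phi$ are holomorphic, and $\psi=0$.

The zero set of $\phi$ is a compact complex curve. The pluriharmonic function $y$ is constant on each of its components. A component is therefore a closed surface in a level torus, tangent to the complex lines in that torus. These lines are the planes orthogonal to $\ker\omega_0$, so there is no such surface. Thus $u=\log|\phi|^2$ is smooth. It tends to a constant $u_0$ at both ends, and satisfies $d^*du+a'(e^u-e^{u_0})=0$ with $a'>0$. By the maximum principle $u$ is constant, and then $\phi$ is parallel.
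\end{proof}

It follows that the isolated solutions on $X$ are finite in number below any energy bound. Their signed count is a series $\Psi_X=\sum_z\Psi_X(z)e^z$ in the Novikov completion of $\Z[H_2(X)]$ determined by $\omega$. The invariant $\SW$ of a closed manifold is, up to sign, the product of the images of the series of its pieces.

\begin{proof}[Proof of Theorem~\ref{twist}]
Since the intersection form and Euler characteristic of $P$ vanish, all its solutions are isolated. To count them, write the K3 surface as a fiber sum of two copies of $E(1)$, and insert $P$ into the neck with $T$ a fiber. The map $H_2(T^3)\to H_2(K3)$ is injective, so $\omega_0$ extends. The insertion changes $\SW$ from $1$ to $\Delta_K(t)$ by~\cite{fs}, and the product formula gives
\begin{equation}\label{psi}
\Psi_P=\pm\Delta_K(t).
\end{equation}
Let $Q$ be the closure of $Y-P$. The product formula for $Y'$ shows that $\Psi_Q$ has image $\pm\SW_{Y'}$. Applied to $Y$, it now gives the first assertion.

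For $\theta\in\R/\Z$, glue $P$ to $Q$ along two long necks, using on each neck the translation $x\mapsto x+\theta$. These manifolds form a bundle $E\to S^1$, which is the mapping torus of $g$ for one orientation of the base. Translations preserve the flat metric and $\omega_0$, so fixed parameters on $P$ and $Q$ define a family of parameters on $E$. They also preserve $\mathfrak a$, and the compactness and gluing estimates are uniform in $\theta$. Consequently, for a given $c$ and sufficiently long necks, $\mathcal M(f,c)$ consists of one circle for each pair of isolated solutions on $P$ and $Q$ whose classes $z$ and $z'$ add up to $c$. This circle projects diffeomorphically to $S^1$, with the sign of the pair, and is close to the loop obtained by splicing the two solutions.

We have $E=(P\times S^1)\cup(Q\times S^1)$. On each part, the line bundle $\mathcal L$ of the spliced loop is pulled back from the first factor. The two bundles are joined by the trivialization coming from $\mathfrak a$, which is translation invariant. Thus $c_1(\mathcal L)$ is dual to the sum of the $3$--cycles
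$$
z\times S^1\subset P\times S^1\qquad\text{and}\qquad z'\times S^1\subset Q\times S^1.
$$
By~\eqref{degree}, we must intersect these with $\mathcal C$.

In the mapping torus of $g$, the torus $\mathcal C$ is $C\times[0,1]$, closed up by the track of the isotopy. By hypothesis it is homologous to a cycle which meets $Q\times S^1$ in $(C\cap Q)\times S^1$. Every class in $H_2(Q)$ is represented by a surface disjoint from $C$. The product of such a class with $S^1$ therefore has zero intersection with $\mathcal C$; this applies in particular to $z'$.

Represent $z$ in a component $M\cong T^3$ of $\partial P$. The two product structures on $M\times S^1$ differ by the loop of translations. So the cycle $z\times S^1$ formed in $P\times S^1$ is homologous to the one formed in $Q\times S^1$, plus $\pm\lambda(z)[M]$. Here $\lambda(z)$ is the intersection number of $z$ with the $x$--circle in $M$. Since $M\cdot\mathcal C=\pm1$, the degree of the holonomy along our circle is $\pm\lambda(z)$, with the same sign for all pairs.

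Summing over the pairs, we find
$$
\bH(f)=\pm\Bigl(\sum_z\lambda(z)\Psi_P(z)e^z\Bigr)\SW_{Y'}.
$$
As $\lambda(2iT)=2i$, equation~\eqref{psi} shows that the sum is $\pm2t\Delta_K'(t)$.
\end{proof}

\section{Applications to the mapping class group}

We now construct manifolds $Y$ containing many disjoint pieces $P_K$, all of which give the same manifold after surgery on $C$.

\begin{defn}\label{admissible}
A closed, simply-connected, non-spin $4$--manifold $V$ is \emph{admissible} if:
\begin{enumerate}
\item $b^+(V)\ge3$, and some coefficient of $\SW_V$ is $\pm1$;
\item $V$ contains a cusp neighborhood whose regular fiber has simply-connected complement.
\end{enumerate}
\end{defn}

For $n\ge2$ the manifold $V=E(n)\#\cpbar$ is admissible, and by~\cite{wall,moishezon}
$$
V\#\sss\cong E(n)\#\cp\#_2\cpbar\cong Z_n.
$$

Fix an admissible $V$. Split the cusp into two nodal fibers, and choose coordinates $(s,m)$ on the regular fiber so that the two coordinate circles are the vanishing cycles. Let $K_1,\dots,K_r$ be knots. In $T^3\times[0,r+1]$ consider the parallel tori
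$$
T_i=\{x=\tfrac12,\ y=i+\tfrac12\},\qquad 0\le i\le r.
$$
Form $X$ by taking the fiber sum with $V$ along $T_0$, and doing knot surgery with $K_i$ along $T_i$ for $i\ge1$. For $i\ge1$ the slab $i\le y\le i+1$ becomes a copy $P_i$ of $P_{K_i}$; let $g_i$ be its twist.

Let $\tau$ be a Dehn twist of the $(m,x)$--torus along an $x$--circle, supported away from the origin. Define $Y$ by gluing the top of $X$ to the bottom by $\mathrm{id}_{S^1}\times\tau$, and let $C\subset Y$ be the circle $s=m=x=0$. We write $Y_0$ for the manifold obtained with no knots, and $T$ for the common homology class of the tori $T_i$.

The fiber sum kills the circles $s$ and $m$ and the meridian of $T_0$. Each knot group is normally generated by $m$, so it dies as well. Hence $\pi_1(X)\cong\Z$, generated by the $x$--circle. The gluing identifies $m$ with $m\pm x$, and so $\pi_1(Y)\cong\Z$, generated by $C$.

\begin{lemma}\label{standard}
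For a suitable framing, surgery on $C$ in $Y$ gives $V\#\sss$, whatever the knots. The class $T\in H_2(Y)$ is primitive, and the coefficients of $\SW_{Y_0}$ have greatest common divisor $1$.
\end{lemma}

\begin{proof}
We use a trick of Moishezon~\cite{moishezon,gompf}. Fill a boundary component $S^1\times T^2$ in two ways by $S^1\times(\text{solid torus})$, with meridians $\mu$ and $\mu'$ which meet once. Then surgery on the core of a solid torus, suitably framed, gives the same manifold in the two cases. Indeed, the first filling has a $T^2$--action with quotient an annulus, and $\mu$ collapses over the inner boundary circle. Equivariant surgery on an orbit over that circle inserts an arc over which $\mu'$ collapses instead. The resulting description is symmetric in $\mu$ and $\mu'$.

Let $V'$ be the result of knot surgery on $V$ with $K_1,\dots,K_r$ along parallel fibers. Changing a crossing in one of the knots is a change of filling of the kind just described. All the manifolds obtained by changing crossings are simply connected and non-spin, so surgery on any framed circle in one of them adds a summand $\sss$~\cite{wall}. This recovers the known diffeomorphism $V'\#\sss\cong V\#\sss$ of~\cite{akbulut,auckly}.

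The tori $T_i$ lie over a disk in the $(x,y)$--annulus which misses the projection of $C$. Consequently $Y$ is the union of the exterior of a fiber in $V'$ with $S^1\times N$. Here $N$ is obtained from the $(m,x,y)$--torus by removing a neighborhood of an $m$--circle, and doing the surgery along an $x$--circle which realizes $\tau$. These two circles and $C$ are the cores of the surgery solid tori when the $3$--torus is presented as $0$--surgery on the Borromean rings $B_1\cup B_2\cup B_3$. Thus $N$ is the exterior of $B_1$, with surgery coefficient $\pm1$ on $B_2$ and $0$ on $B_3$, and $C$ is the core of the last surgery.

If the coefficient on $B_3$ is changed to $\infty$, then $N$ becomes the exterior of the unknot and $Y$ becomes $V'$. Moishezon's trick now gives the first assertion. The longitude of $B_1$ bounds in $N$, so a surface meeting the fiber once in $V'$ gives a surface meeting $T$ once in $Y$. Hence $T$ is primitive.

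If the coefficient on $B_3$ is changed to $1$, then $Y_0$ becomes the knot surgery $V_J$, where $J$ is a trefoil or the figure-eight knot. By the formula of Morgan, Mrowka and Szab\'o~\cite{mms}, in the form used in~\cite{fs},
$$
\mathrm{SW}_{V_J}(c)-\mathrm{SW}_V(c)=\pm\sum_{c'}\mathrm{SW}_{Y_0}(c'),
$$
where $c'$ runs over the spin$^c$ structures which agree with $c$ away from $S^1\times B_3$. By~\cite{fs}, the left sides are the coefficients of
$$
(\Delta_J(t)-1)\,\SW_V=\pm(t-2+t^{-1})\,\SW_V.
$$
This is non-zero modulo every prime, and so the same is true of $\SW_{Y_0}$.
\end{proof}

The twists $g_i$ commute, but they move $C$. We must move it back without losing the commutation, and for this we work inside a simply-connected submanifold.

\begin{lemma}\label{region}
There is a compact simply-connected codimension $0$ submanifold $R\subset Y$ which contains $P_1,\dots,P_r$ and meets $C$ in a single properly embedded arc $\alpha$.
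\end{lemma}

\begin{proof}
Extend the vanishing disk of $m$ down the segment $x=\frac12$ to the bottom of $X$. This gives a properly embedded disk $D\subset X$, disjoint from $C$ and the $P_i$. An $(s,x)$--torus near the bottom meets $D$ transversally once, so the meridian of $D$ is the commutator of an $s$--circle and an $x$--circle. The $s$--circle is null-homotopic in $X-D$, by means of the other vanishing disk. Therefore $\pi_1(X-D)=\pi_1(X)$.

Remove from $X$ an open neighborhood of the union of $D$ and the bottom boundary. Inside $Y$, a thinner neighborhood of $D$ is a $2$--handle attached to the top of what remains. Let $R$ be the union. The attaching circle represents $m\mp x$, which generates the fundamental group, so $R$ is simply connected.
\end{proof}

Let $\diff(R,\alpha)$ be the group of diffeomorphisms of $R$ which are the identity near $\partial R$ and on $\alpha$. We extend its elements to $Y$ by the identity.

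\begin{lemma}\label{commute}
There are commuting classes $f_1,\dots,f_r\in\pi_0(\diff(R,\alpha))$ such that $f_i$ is obtained from $g_i$ as in Theorem~\ref{twist}.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of embedded arcs in $R$ which agree with $\alpha$ near their ends. By general position $\mathcal E$ is connected, and taking the track of a loop defines a surjection $\pi_1(\mathcal E)\to\pi_2(R)$. By a theorem of Dax~\cite{dax,gabai}, its kernel is a quotient of the free abelian group on $\pi_1(R)-\{1\}$. In our case this means that
\begin{equation}\label{dax}
\pi_1(\mathcal E)\cong\pi_2(R)\cong H_2(R).
\end{equation}

The cycle $g_i\alpha-\alpha$ lies in $P_i$, where it is null-homologous: it is the difference of two $x$--circles, one near each end. Choose a chain $\Theta_i$ in $P_i$ with this boundary. By~\eqref{dax} there is a path $\gamma_i$ in $\mathcal E$ from $\alpha$ to $g_i\alpha$ whose track is homologous to $\Theta_i$ relative to the boundary.

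Consider all pairs $(g,\gamma)$, where $g$ is in the group generated by the $g_i$ and $\gamma$ is a homotopy class of paths from $\alpha$ to $g\alpha$. They form a group under
$$
(g,\gamma)(g',\gamma')=(gg',\gamma*g\gamma').
$$
Cover $\gamma$ by an ambient isotopy $\varphi_u$, $0\le u\le1$, starting at the identity. By isotopy extension, the class of $\varphi_1^{-1}g$ in $\pi_0(\diff(R,\alpha))$ depends only on $(g,\gamma)$. This assignment is a homomorphism, since $\gamma*g\gamma'$ is covered by $\varphi_u$ followed by $g\varphi'_ug^{-1}\varphi_1$. Let $f_i$ be the image of $(g_i,\gamma_i)$.

For $i\ne j$ the twist $g_i$ is the identity on $P_j$. Hence $g_ig_j=g_jg_i$, and the tracks of $\gamma_i*g_i\gamma_j$ and $\gamma_j*g_j\gamma_i$ are both homologous to $\Theta_i+\Theta_j$. By~\eqref{dax} the two paths are homotopic. So the pairs commute, and therefore so do $f_i$ and $f_j$.
\end{proof}

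Let $\diff(R,\nu\alpha)$ be the subgroup which fixes a tubular neighborhood of $\alpha$ pointwise. Taking the normal derivative along $\alpha$ gives an exact sequence
$$
0=\pi_2(\SO(3))\to\pi_0(\diff(R,\nu\alpha))\to\pi_0(\diff(R,\alpha))\to\pi_1(\SO(3))=\Z/2.
$$
Thus the homomorphism $(n_1,\dots,n_r)\mapsto f_1^{n_1}\cdots f_r^{n_r}$ takes a subgroup $\Lambda\subset\Z^r$ of index at most $2$ into $\pi_0(\diff(R,\nu\alpha))$. Put $Z=V\#\sss$. By Lemma~\ref{standard}, extending over the surgery gives a homomorphism
$$
\Phi\colon\Lambda\to\II(Z).
$$
Write $\Delta_i=\Delta_{K_i}$, $\Delta=\Delta_1\cdots\Delta_r$ and $\ell_i=t\Delta_i'/\Delta_i$. After replacing some of the $f_i$ by their inverses, Theorems~\ref{surgery} and~\ref{twist} give
\begin{equation}\label{formula}
\bS\bigl(\Phi(n_1,\dots,n_r)\bigr)=\sum_{i=1}^r n_i\,\ell_i(t)\,\Delta(t)\,\SW_{Y_0}.
\end{equation}

From now on $K_i$ is the $(2,p_i)$ torus knot, where $p_1,\dots,p_r$ are distinct odd primes. Up to a unit, $\Delta_i$ is $(v^{p_i}-1)/(v-1)$ with $v=-t$. By the Euclidean algorithm, any two of the $\Delta_i$ generate the unit ideal of $\Z[t^{\pm1}]$.

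\begin{proof}[Proof of Theorem~\ref{retract}]
Take $r=k+1$. The right side of~\eqref{formula} defines a homomorphism $L\colon\Z^r\to\A$. We claim that $L$ is injective modulo every prime $p$.

The ring $\F_p[H_2(Y)]$ is a domain, in which $\SW_{Y_0}\ne0$ by Lemma~\ref{standard}. So an element of the kernel modulo $p$ satisfies
$$
\sum_i n_i\,t\Delta_i'\prod_{j\ne i}\Delta_j=0\quad\text{in }\F_p[t^{\pm1}].
$$
Since the $\Delta_i$ are pairwise coprime, $\Delta_i$ divides $n_it\Delta_i'$. The coefficients of $\Delta_i$ are $\pm1$ in all degrees from $-(p_i-1)/2$ to $(p_i-1)/2$, and $t\Delta_i'$ has no terms outside this range. Hence $n_it\Delta_i'=a\Delta_i$ for a constant $a$. The terms of degree $0$ give $a=0$, and then the terms of degree $1$ give $n_i=0$. This proves the claim, and it follows that $L$ has a left inverse.

Since $\Lambda$ has index at most $2$, it contains a direct summand $\Lambda'\cong\Z^k$ of $\Z^r$. The restriction of $L$ to $\Lambda'$ has a left inverse $\beta\colon\A\to\Lambda'$. By~\eqref{formula}, the composition
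$$
\Lambda'\xrightarrow{\ \Phi\ }\II(Z)\xrightarrow{\ \beta\circ\bS\ }\Lambda'
$$
is the identity.

Finally, consider $\bS_*\colon H_j(\II(Z);\Z)\to H_j(\A;\Z)=\bigwedge^j\A$. Its image is free abelian, and has rank at least $\binom kj$ for every $k$. A surjection of abelian groups onto a free abelian group splits, which gives the required summand.
\end{proof}

To pass to $\Mod(Z)$ we multiply copies of the cocycle $\bS$, and sum over an invariant set of tuples of spin$^c$ structures. For a single factor, such sums were used in~\cite{bar:mcg,konno}.

\begin{proof}[Proof of Theorem~\ref{full}]
Let $q=(q_1,\dots,q_j)$ be a non-zero element of $\Z^j/\Z(1,\dots,1)$. Define $\epsilon_q\colon\A^{\otimes j}\to\Z$ to be $1$ on $e^{c_1}\otimes\dots\otimes e^{c_j}$ if there is a primitive $u\in H_2(Z)$ with
$$
c_a-c_b=2(q_a-q_b)\,u\quad\text{for all }a,b,
$$
and $0$ on the other basis elements. Such a $u$ is unique. Because $j$ is even, $\epsilon_q$ is invariant under $\Mod(Z)$. Applying it to the $j$--fold cup power of $[\bS]\in H^1(\Mod(Z);\A)$ gives a class $\xi_q\in H^j(\Mod(Z);\Z)$.

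Commuting elements $h_1,\dots,h_j\in\II(Z)$ determine a class $[h]\in H_j(\Mod(Z);\Z)$, and
\begin{equation}\label{pairing}
\langle\xi_q,[h]\rangle=\pm\sum_{u\text{ primitive}}\ \sum_c\det\bigl(S(h_a,c+2q_bu)\bigr)_{a,b}.
\end{equation}
Here $S(h_a,c)$ is taken to be zero unless $d(c)=-1$. For fixed $h$ the pairing vanishes for all but finitely many $q$. So it suffices to find non-zero pairings with $|q_2-q_1|$ arbitrarily large.

Take $r=j+1$ and $p_1=3$, fix $p_2,\dots,p_j$, and let $p_r$ be large. For $1\le a\le j$ let $h_a$ be the image under $\Phi$ of twice the $a$th basis vector. Write $\SW_{Y_0}=\sum_\kappa F_\kappa(t)e^\kappa$, where the finitely many classes $\kappa$ are distinct modulo $2T$. By~\eqref{formula}, a class $u$ contributes to~\eqref{pairing} only if $2(q_2-q_1)u$ is congruent modulo $T$ to a difference $\kappa-\kappa'$. Once $|q_2-q_1|$ exceeds a bound depending only on $Y_0$, this forces $u=\pm T$. These two values contribute equally, by the symmetry $c\mapsto-c$ and the evenness of $j$. The contribution of $u=T$ is the coefficient of $t_1^{q_1}\cdots t_j^{q_j}$ in
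$$
G=2^j\,\det\bigl(\ell_a(t_b)\bigr)\cdot\prod_b\Delta(t_b)\cdot\sum_\kappa\prod_bF_\kappa(t_b),
$$
regarded as a Laurent polynomial in $t_2,\dots,t_j$ by setting $t_1\cdots t_j=1$.

We check that $G\ne0$. At $(t_1,\dots,t_j)=(\zeta,\zeta^{-1},\dots,\zeta,\zeta^{-1})$ with $|\zeta|=1$, the last factor is $\sum_\kappa|F_\kappa(\zeta)|^j$, which is not identically zero. In the determinant, for each $b\ge2$ multiply the $b$th column by $\Delta_b(t_b)$ and let $t_b$ be a root $\zeta_b$ of $\Delta_b$. The roots are simple, so this column becomes a non-zero multiple of the $b$th basis vector. The root of unity $t_1=(\zeta_2\cdots\zeta_j)^{-1}$ has order divisible by $p_2p_3$. It is therefore neither a pole of any $\ell_a$, nor a zero of
$$
\ell_1(t)=\frac{t-t^{-1}}{t-1+t^{-1}}.
$$
So the determinant is not identically zero either.

The non-zero Laurent polynomial $G$ is divisible by $\Delta_r(t_2)$. It therefore contains a monomial with $|q_2-q_1|\ge(p_r-1)/2$. Letting $p_r$ grow completes the proof.
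\end{proof}

\begin{remark}
Adding another knot $K$ to the construction leaves $Z$ unchanged, but by~\eqref{formula} it multiplies the invariants of the existing diffeomorphisms by $\Delta_K(t)$. Hence no identification of the two copies of $Z$ carries the old generators to the corresponding new ones. This is why the argument does not produce a free abelian subgroup of infinite rank. We do not know whether $\II(Z_n)$ retracts onto such a subgroup.
\end{remark}

\end{document}
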